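# EXIT PROBLEM OF A MULTIDIMENSIONAL RISK PROCESS FROM A SOLVENCY REGION: SCALE FUNCTIONS AND UNIFORM ASYMPTOTICS

Claude

*Autonomous unpublished manuscript*

We study $d$ insurance companies whose claims have an arbitrary joint distribution with finite mean. Ruin occurs when the vector of reserves leaves a closed increasing set, which covers both the ruin of one company and simultaneous ruin. We prove that the scale function of one-dimensional ruin theory has a multidimensional counterpart: the killed process has a unique increasing harmonic function. It determines the survival probability, for every initial capital and horizon, up to factors depending only on $d$. It also gives the limit of ratios of survival probabilities, at a universal polynomial rate. We then find sharp asymptotics of the ultimate survival probability for small safety loadings, uniformly in the initial capital. If the claims have a moment of order greater than two, the diffusion approximation multiplied by a quotient of two scale functions has a small relative error, uniformly over all solvency regions and up to their boundary.

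**1. Introduction.**

*Ruin theory in one and several dimensions.* For a single company whose reserve is a Lévy process without upward jumps, the dependence of survival on the initial capital is carried by one increasing function, the scale function $W$ [Bertoin (1996), Chapter VII]. If the mean gain per unit of time is $m>0$, the probability of never being ruined is $mW(x)$. The function $W$ also exists when $m=0$, whatever the claim distribution. It then describes survival over long horizons and under small safety loadings.

Avram, Palmowski and Pistorius (2008) studied the corresponding exit problems for two companies. Their exact results concern companies that share each claim in fixed proportions, where a reduction to one dimension is possible. For other dependence structures there are transform methods in dimension two or for ordered claims [Cohen (1992), Badila et al. (2014)]. There are also Cramér asymptotics for light tails and large capital [Pan and Borovkov (2019), Borovkov and Palmowski (2018)]. Our aim is to construct the scale function in every dimension, for arbitrary dependence and arbitrary tails, and to derive from it the behavior of the survival probability.

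*Model and problem.* Inequalities between vectors, minima and the absolute value $|x|$ are taken coordinatewise, and $\|x\|=\max_i|x_i|$. "Increasing" means nondecreasing in each coordinate. A *risk process* is a Lévy process $X$ in $\mathbb R^d$, started at $0$ and with no coordinate identically zero, whose cumulant exponent is

$$\kappa(\theta)=\log E[e^{\theta\cdot X(1)}]=m\cdot\theta+\tfrac12\theta\cdot\Sigma\theta+\int(e^{-\theta\cdot y}-1+\theta\cdot y)\,\Pi(dy),\qquad\theta\ge0.\tag{1}$$

Here $m\ge0$, the covariance matrix $\Sigma$ has nonnegative entries, and $\Pi$ is a measure on $[0,\infty)^d$ that integrates $\|y\|\wedge\|y\|^2$. The main example is the Cramér–Lundberg model

$$X^\varepsilon(t)=(\lambda E\sigma+\varepsilon)t-\sum_{k=1}^{N(t)}\sigma_k.\tag{2}$$

In (2), $N$ is a Poisson process of rate $\lambda$, and the claims $\sigma_k$ are i.i.d. vectors in $[0,\infty)^d$, independent of $N$, with $0<E\sigma<\infty$. The vector $\varepsilon\ge0$ contains the safety loadings.

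A *solvency region* is a nonempty closed set $D\subset\mathbb R^d$ with $D+[0,\infty)^d\subset D$. The ruin time and the survival probabilities are

$$\tau_x=\inf\{t\ge0:x+X(t)\notin D\},\qquad\varphi(x,t)=P(\tau_x>t),\qquad\varphi(x,\infty)=P(\tau_x=\infty).$$

This includes the following problems.

1. Ruin of at least one company, for which $D_{\rm or}=[0,\infty)^d$ and $\varphi(x,\infty)=1-\psi_{\rm or}(x)$.
2. Simultaneous ruin, for which $D_{\rm sim}=\{x:\max_ix_i\ge0\}$ and $\varphi(x,\infty)=1-\psi_{\rm sim}(x)$.
3. Simultaneous ruin of $k$ companies out of $d$, ruin of the total reserve, and regions defined by monotone rules for capital transfers.

*Geometrical considerations.* The region $D$ need not be a cone, and $X$ need not have a scaling limit or a density. We rely on order instead. Raising a path cannot cause ruin, and claims move all reserves in the same direction, so that increasing events are positively correlated. The role of a ball of radius $\sqrt t$ is played by the box $\{y:|y|\le a(t)\}$, where

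$$t\,\kappa_i\bigl(1/a_i(t)\bigr)=1,\qquad i=1,\dots,d,\tag{3}$$

and $\kappa_i$ is the cumulant exponent of $X_i$. Thus $a(t)$ is computed from the marginals alone.

*Contents.* Section 2 collects the preliminary estimates. In Section 3 we prove that there is an increasing harmonic function $V$, unique up to a factor, and that

$$C^{-1}\frac{V(x)}{V(x+a(t))}\le\varphi(x,t)\le C\frac{V(x)}{V(x+a(t))},\qquad x\in D,\ t>0,$$

where $C$ depends only on $d$ (Theorem 1). Theorem 2 gives $\varphi(x,t)/\varphi(y,t)\to V(x)/V(y)$, with a rate whose constants also depend only on $d$. Section 4 proves the analogous limit for ultimate survival as the loadings tend to zero (Theorem 3).

Section 5 is devoted to the model (2). If the claims have a moment of order greater than two, Theorem 4 states that

$$\varphi^\varepsilon(x,t)=\frac{V(x)}{H(x)}\,\widetilde\varphi^{\,\varepsilon}(x,t)\,\Bigl(1+O\bigl((\|\varepsilon\|+1/t)^\gamma\bigr)\Bigr)$$

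uniformly in $D$ and $x$, with $t=\infty$ allowed. Here $\widetilde\varphi^{\,\varepsilon}$ and $H$ are the Brownian analogues of $\varphi^\varepsilon$ and $V$. The classical diffusion approximation [Iglehart (1969)] controls only the absolute error, which is uninformative when survival is unlikely. Theorem 5 covers claims of infinite variance. The examples in Section 6 show, among other things, that $1-\psi_{\rm or}$ for two companies vanishes like the loading to the power $\pi/\arccos(-\rho)$, where $\rho$ is the correlation of the aggregate claims.

The closest earlier results are the following. In dimension one, universal estimates of survival probabilities are due to Kwaśnicki, Małecki and Ryznar (2013). The form of Theorem 1 and the idea of a Brownian approximation with relative error go back to Varopoulos (2001, 2014). He treated centered walks in Lipschitz domains under strong moment conditions; see Mustapha and Sifi (2019) for uniqueness of the harmonic function in that setting. Denisov and Wachtel (2015, 2024) obtained sharp asymptotics for centered walks in cones, under moment conditions depending on the cone. Cygan et al. (2024) treated circular cones and steps whose density is close to an isotropic stable density. The boundary Harnack inequality of Bogdan, Kumagai and Kwaśnicki (2015) holds in arbitrary open sets, but requires comparable jump densities.

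These works allow upward jumps, which we do not. In exchange, Theorems 1–3 need no regularity of the claims and no moment beyond the mean, and the constants in Theorems 1, 2 and 4 are uniform in the drift. We do not obtain a closed formula for $V$ in general, and we do not treat renewal arrivals or large deviations of the ruin probability.

Three known ideas enter the proofs. We use positive correlation to pass from one scale to the next, as in Kesten (1986). We use the antichain argument of Erdős (1945). Finally, we reduce oscillations in the presence of long jumps, as in Bass and Levin (2002).

**2. Preliminaries.** In Sections 2–4, $c$, $C$ and $\gamma$ are positive constants that may change from line to line. They depend only on $d$ and on any parameter shown as a subscript. We fix

$$q=e^{-5d},\qquad\beta=2\log_2(1/q),\qquad\eta=1/(8\beta+4).$$

2.1. *One-dimensional estimates.* The function

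$$\kappa_i(u)/u=m_i+\tfrac12\Sigma_{ii}u+\int_0^\infty(1-e^{-uv})\,\Pi(y_i>v)\,dv$$

is positive, nondecreasing and concave on $(0,\infty)$. Hence $r\le\kappa_i(ru)/\kappa_i(u)\le r^2$ for $r\ge1$, and (3) has a unique solution.

LEMMA 1. *For $s,t,u>0$ and $r\ge1$ the following hold:*

(i) $\sqrt r\,a(t)\le a(rt)\le r\,a(t)$;

(ii) $P(\sup_{v\le t}X_i(v)\ge u\,a_i(t))\le e^{1-u}$;

(iii) $P(\inf_{v\le s}X_i(v)<-a_i(t)/2)\le Cs/t$;

(iv) $P\bigl(X_i(v)\ge(v/t-1)a_i(t)\text{ for all }v\le2t\bigr)\ge e^{-5}$.

PROOF. Part (i) follows from the bounds on $\kappa_i(ru)/\kappa_i(u)$. The process $M(v)=\exp(X_i(v)/a_i(t)-v/t)$ is a martingale with mean one and $E[M(v)^2]\le e^{2v/t}$. Doob's inequality for $M$ gives (ii). For $(M-1)^2$ it gives (iii) when $s\le t$, and (iii) is trivial otherwise.

Let $T=\inf\{v:M(v)<e^{-1}\}$. Optional stopping gives $E[M(2t);T>2t]\ge1-e^{-1}$. By the Cauchy–Schwarz inequality, $P(T>2t)\ge(1-e^{-1})^2e^{-4}\ge e^{-5}$, which proves (iv). □

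2.2. *Association.* A random vector is *associated* if any two bounded increasing functions of it are nonnegatively correlated. Independent random variables are associated. The property is preserved by joining independent vectors, by monotone maps and by weak limits [Esary, Proschan and Walkup (1967)]. Gaussian vectors with nonnegative covariances are associated [Pitt (1982)].

The jump part of $X(t)$ is a weak limit of decreasing affine functions of independent Poisson variables. Consequently the increments of $X$, and all vectors $(X(t_1),\dots,X(t_n))$, are associated. It follows that

$$P(A\cap A')\ge P(A)P(A')\tag{4}$$

whenever $A$ and $A'$ are finite intersections of events $\{\tau_x>t\}$ and $\{X_i(v)\ge f(v)\text{ for all }v\le t\}$, with $f$ continuous. Indeed, by right-continuity the latter events and the events $\{x+X\in D\text{ on }[0,t]\}$ are limits of increasing events that depend on finitely many times. Moreover, $\{\tau_x>t\}$ is the union over $n$ of $\{x+X\in D\text{ on }[0,t+1/n]\}$.

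2.3. *The process before ruin.* Given survival up to time $t$, the process has a fair chance of having gained about $a(t)$, and is unlikely to have gained much more.

LEMMA 2. *Let $x\in D$ and $t>0$.*

(i) *We have*

$$P(\tau_x>2t,\ X(2t)\ge a(t))\ge q\,\varphi(x,t),\qquad P(\tau_{x+a(t)}>2t,\ X(2t)\ge a(t))\ge q.$$

*In particular, $\varphi(x,2t)\ge q\,\varphi(x,t)$.*

(ii) *For all $i$ and $k\ge1$, $E[(X_i(t)^+/a_i(t))^k;\tau_x>t]\le C_k\,\varphi(x,t)$.*

PROOF. (i) The event $A=\{X(v)\ge(v/t-1)a(t)\text{ for all }v\le2t\}$ has probability at least $q$, by Lemma 1(iv) and (4). On $A$ we have $X\ge-a(t)$ on $[0,t]$, $X\ge0$ on $[t,2t]$ and $X(2t)\ge a(t)$. Since $D+a(t)\subset\operatorname{int}D$, the two events in (i) contain $A\cap\{\tau_x>t\}$ and $A$, respectively. Apply (4) again.

(ii) Let $t_j=2^{-j}t$ and $u\ge1$. We have $X(t)=\sum_{j\ge1}[X(2t_j)-X(t_j)]$ and $\sum_{j\ge1}2^{-j/4}<6$. If $X_i(t)>6u\,a_i(t)$, there is therefore a $j$ with

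$$X_i(2t_j)-X_i(t_j)>u2^{-j/4}a_i(t)\ge u2^{j/4}a_i(t_j).$$

This increment is independent of $\{\tau_x>t_j\}$, and $\varphi(x,t_j)\le q^{-j}\varphi(x,t)$. By Lemma 1(ii),

$$P(X_i(t)>6u\,a_i(t),\ \tau_x>t)\le\varphi(x,t)\sum_{j\ge1}q^{-j}\exp(1-u2^{j/4})\le Ce^{-u}\varphi(x,t).\qquad\square$$

By part (i), the set $D_+=\{x:\varphi(x,t)>0\}$ does not depend on $t\ge0$, and $\operatorname{int}D\subset D_+\subset D$. In the model (2), $D_+=D$.

Let $Q_tg(x)=E[g(x+X(t));\tau_x>t]$ be the killed semigroup. We call $g:\mathbb R^d\to[0,\infty)$ *admissible* if it is Borel and increasing, and $Q_tg\le g$ for all $t$. Then $Q_tg$ is admissible, and it is nonincreasing in $t$. For example, $\varphi(\cdot,t)=Q_t1$ is admissible.

LEMMA 3. *If $g$ is admissible, $x\in D$, $s>0$ and $u\ge1$, then*

$$g(x+u\,a(s))\le Cu^\beta g(x+a(s)),\tag{5}$$

$$q\,\varphi(x,s)\,g(x+a(s))\le Q_sg(x)\le C\varphi(x,s)\,g(x+a(s)).\tag{6}$$

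PROOF. Lemma 2(i) gives

$$g(x+a(s))\ge Q_{2s}g(x+a(s))\ge q\,g(x+2a(s))\ge q\,g(x+a(2s)).$$

Iterating and using $a(4^ks)\ge2^ka(s)$ proves (5). The lower bound in (6) follows from $Q_sg\ge Q_{2s}g$ and Lemma 2(i). The upper bound follows from (5) and Lemma 2(ii). □

**3. The multidimensional scale function.** A *scale function* of $X$ in $D$ is an increasing Borel function $V:\mathbb R^d\to[0,\infty)$, not identically zero, such that $Q_tV=V$ for all $t\ge0$.

THEOREM 1. *Every risk process has a scale function $V$ in every solvency region. It is unique up to a constant factor and positive exactly on $D_+$. There is a constant $C$, depending only on $d$, such that*

$$C^{-1}\frac{V(x)}{V(x+a(t))}\le\varphi(x,t)\le C\frac{V(x)}{V(x+a(t))},\qquad x\in D,\ t>0.\tag{7}$$

*If $m>0$, one may take $V=\varphi(\cdot,\infty)$.*

THEOREM 2. *There are $C,\gamma>0$, depending only on $d$, such that for $x,y\in D_+$ with $|x-y|\le a(s)$ and all $t\ge2s$,*

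$$\left|\log\frac{\varphi(x,t)}{\varphi(y,t)}-\log\frac{V(x)}{V(y)}\right|\le C\Bigl(\frac st\Bigr)^\gamma.\tag{8}$$

Both theorems rest on a boundary Harnack principle, which is proved in Section 3.2. Let $\mathcal G_t$ be the class of admissible $g\not\equiv0$ with $Q_tg\ge qg$. By Lemma 3, for $g\in\mathcal G_t$ and $0\le r\le t$, the functions $g$ and $Q_rg$ are positive exactly on $D_+$. Given $x\in D$ and $t>0$, put

$$\mathcal B(s)=\{(y,r):y\in D_+,\ |y-x|\le a(s),\ t-s\le r\le t\},\qquad0<s\le t.$$

PROPOSITION 1. *If $g_1,g_2\in\mathcal G_t$, the oscillation of $\log[Q_rg_1(y)/Q_rg_2(y)]$ over $(y,r)\in\mathcal B(s)$ is at most $C(s/t)^\gamma$.*

PROOF OF THEOREMS 1 AND 2. By Lemma 2(i), $\varphi(\cdot,t')\in\mathcal G_t$ for all $t'\ge t$. Let $x,y\in D_+$ with $|x-y|\le a(s)$. For $t'\ge t\ge s$, Proposition 1 gives

$$\left|\log\frac{\varphi(y,2t)}{\varphi(x,2t)}-\log\frac{\varphi(y,t+t')}{\varphi(x,t+t')}\right|\le C(s/t)^\gamma.$$

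Fix $x_0\in D+a(1)$. By Cauchy's criterion,

$$V(y)=\lim_{t\to\infty}\varphi(y,t)/\varphi(x_0,t)$$

exists for every $y$. This function is increasing, and positive exactly on $D_+$.

By (5), the ratios are bounded by a polynomial in $\max_iy_i^+$, uniformly in $t$. Lemma 1(ii) and dominated convergence yield

$$Q_rV(y)=\lim_{t\to\infty}\varphi(y,t+r)/\varphi(x_0,t).$$

For $y=x_0$ this limit equals one. Otherwise $\varphi(x_0,t)$ would decay exponentially, contradicting $\varphi(x_0,2t)\ge q\,\varphi(x_0,t)$. Hence $Q_rV=V$.

Any two scale functions belong to $\mathcal G_t$ for every $t$. Letting $t\to\infty$ in Proposition 1 shows that they are proportional. The bounds (7) are (6) with $g=V$. The estimate (8) is Proposition 1 for $\varphi(\cdot,t/2)$ and $V$, which lie in $\mathcal G_{t/2}$. Finally, if $m>0$, then $\varphi(\cdot,\infty)\not\equiv0$ by the law of large numbers, and it is a scale function by the Markov property. □

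3.1. *The effect of additional capital.* An additional capital $b$ can help in two ways: it may save the process at time $\tau_z$, or it may still be unused at a much later time $T$. The next lemma shows that the second contribution is small.

LEMMA 4. *Let $g$ be admissible and $F(y,r)=Q_rg(y)$. If $z\in D$, $0\le b\le a(s)$ and $s\le T\le r$, then*

$$F(z+b,r)=F(z,r)+E[F(z+b+X(\tau_z),r-\tau_z);\tau_z\le T]+\Delta(T),\tag{9}$$

*where $0\le\Delta(T)\le C(s/T)^{1/4}F(z,r)$.*

PROOF. Since $\tau_{z+b}\ge\tau_z$, the strong Markov property at $\tau_z\wedge T$ gives (9) for every $T\le r$, with

$$\Delta(T)=E[F(z+b+X(T),r-T)-F(z+X(T),r-T);\tau_z>T]\ge0.$$

By (9), $\Delta$ is nonincreasing. We may assume $z\in D_+$, since otherwise $\Delta=0$.

We now randomize the time. Let $n=\lfloor T/(4s)\rfloor$, and let $\Theta/(2s)$ be binomial with parameters $n$ and $1/2$, independent of $X$. Put $T'=T/2+\Theta\le T$ and

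$$Y=F(z+X(T'),r-T'),\qquad Y'=F(z+b+X(T'),r-T').$$

Write $P^*$ for $P$ conditioned on $\{\tau_z>T/2\}$. Then

$$\Delta(T)\le E[\Delta(T')]\le\varphi(z,T/2)\,E^*[Y'-Y].\tag{10}$$

Under $P^*$, the pair $(X(T')-X(T/2),\Theta)$ is independent of $X(T/2)$. It is distributed as a sum of $n$ i.i.d. pairs, each equal to $(0,0)$ or to a copy of $(X(2s),2s)$ with equal probabilities. Since $P(X(2s)\ge a(s))\ge q$, each pair can be generated as follows. With probability $q$, a fair coin chooses between $(0,0)$ and a random pair $(w,2s)$ with $w\ge a(s)$. With probability $1-q$, the pair is drawn from a residual law.

Condition on everything except the outcomes of the coins. Their number $n'$ is binomial with parameters $n$ and $q$. Switching one or more coins away from $(0,0)$ increases $T'$ and raises the position by at least $a(s)\ge b$. As $F$ is increasing in its first argument and nonincreasing in its second, the new value of $Y$ is at least the old value of $Y'$. For each $v$, the outcomes with $Y\le v<Y'$ thus form an antichain in $\{0,1\}^{n'}$. By Sperner's theorem, an antichain has at most $\binom{n'}{\lfloor n'/2\rfloor}\le2^{n'}(n'+1)^{-1/2}$ elements. Therefore

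$$P^*(Y\le v<Y')\le E[(n'+1)^{-1/2}]\le(q(n+1))^{-1/2}\le C(s/T)^{1/2}.$$

The same probability is at most $E^*[Y'^2]/v^2$. Integrating the smaller of the two bounds over $v>0$ gives

$$E^*[Y'-Y]\le C(s/T)^{1/4}E^*[Y'^2]^{1/2}.\tag{11}$$

Let $N=\max_iX_i(T')^+/a_i(T)$. By Lemmas 1(ii) and 2(ii), $E^*[N^k]\le C_k$. By (5), $Y'\le C(1+N)^\beta F(z+a(T),r-T)$. Lemma 2(i) and (6) give

$$\varphi(z,T/2)\,F(z+a(T),r-T)\le q^{-2}F(z,r).$$

Inserting these bounds into (10) and (11) completes the proof. □

3.2. *Proof of Proposition 1.* Write $F_j(y,r)=Q_rg_j(y)$ and $R=F_1/F_2$. Below, $(g,F)$ stands for either pair $(g_j,F_j)$. Note that $qg\le F(\cdot,r)\le g$ for $0\le r\le t$.

*Step 1: The largest box.* Let $(y,r)\in\mathcal B(t)$. By (6), $F(y,r)$ is comparable to $\varphi(y,t)g(y+a(t))$. Since $y+a(t)\le x+2a(t)$ and $x+a(t)\le y+2a(t)$, (5) shows that $g(y+a(t))$ is comparable to $g(x+a(t))$. Hence

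$$\sup_{\mathcal B(t)}R\le C\inf_{\mathcal B(t)}R.\tag{12}$$

*Step 2: A common component.* Let $L$ be a large constant, to be fixed in Step 4; the constants $c$ and $C$ will not depend on it. Take $s\le t/L$ and $(y,r)\in\mathcal B(s)$, and put

$$z=x+a(s),\qquad t_0=t-9s,\qquad u=r-t_0\in[8s,9s],\qquad b=y+X(u)-z.$$

We have $X(u)-2a(s)\le b\le X(u)$ and $a(u/2)\ge2a(s)$. By the two parts of Lemma 2, there is $M=M(d)\ge1$ such that the event $A=\{\tau_y>u,\ 0\le b\le Ma(s)\}$ satisfies $P(A)\ge q\,\varphi(y,u)/2$. Since $y+a(u)\le x+10a(s)$, Lemma 3 gives

$$F(y,r)\le C\varphi(y,u)F(z,t_0)\le C\,P(A)F(z,t_0).\tag{13}$$

On $\{\tau_y>u\}$ define

$$\hat\tau=\inf\{v\ge u:z+X(v)-X(u)\notin D\}\ \text{ on }A,\qquad\hat\tau=u\ \text{ off }A.$$

We apply the Markov property at time $u$ and then, on $A$, Lemma 4 with $M^2s$ in place of $s$. For $M^2s\le T\le t_0$ this gives

$$F(y,r)=P(A)F(z,t_0)+E[F(y+X(\hat\tau),r-\hat\tau);\tau_y>u,\ \hat\tau\le u+T]+\Delta',\tag{14}$$

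where $0\le\Delta'\le C(s/T)^{1/4}P(A)F(z,t_0)$. In particular, $P(A)F(z,t_0)\le F(y,r)$.

Let $\mu$ be the distribution of $(y+X(\hat\tau),r-\hat\tau)$ on the event $\{\tau_y>u,\ \hat\tau\le r\}$. Neither $A$ nor $\mu$ depends on $F$. Define $J(S)$ by

$$F(y,r)=P(A)F(z,t_0)+\int_{\mathcal B(S)}F\,d\mu+J(S).\tag{15}$$

*Step 3: The remainder.* We claim that

$$0\le J(S)\le C(s/S)^{\eta/4}F(y,r),\qquad Ls\le S\le t.\tag{16}$$

The lower bound follows from (14) with $T=t_0$. For the upper bound take $T=s(S/s)^\eta$. If $L$ is large, then $M^2s\le T\le S-9s$ and $a(s)\le a(S)/2$. So if $\hat\tau\le u+T$ and $|X(\hat\tau)|\le a(S)/2$, the point $(y+X(\hat\tau),r-\hat\tau)$ lies in $\mathcal B(S)$, or $F$ vanishes there. By (14),

$$J(S)\le\Delta'+\varphi(y,u)\,E^*[F(y+X(\hat\tau),r-\hat\tau);A'],$$

where $P^*$ is now $P$ conditioned on $\{\tau_y>u\}$, and

$$A'=\{\hat\tau\le u+T,\ |X_i(\hat\tau)|>a_i(S)/2\text{ for some }i\}.$$

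Put $N=\max_i\sup_{u\le v\le u+T}X_i(v)^+/a_i(s)$. By Lemmas 1 and 2(ii), $E^*[(1+N)^k]\le C_k(T/s)^k$. On $A'$, (5) bounds the integrand by

$$g(x+(1+N)a(s))\le C(1+N)^\beta F(z,t_0).$$

On $A'$ we also have either $N\ge(S/s)^{1/2}/2$, or $\inf_{v\le u+T}X_i(v)<-a_i(S)/2$ for some $i$. By (4), conditioning on survival can only decrease the probability of the second alternative. Markov's inequality and Lemma 1(iii) therefore give $P^*(A')\le C(T/s)(s/S)^{1/2}$. By the Cauchy–Schwarz inequality and the bound $\varphi(y,u)F(z,t_0)\le CF(y,r)$,

$$J(S)\le C\bigl[(s/T)^{1/4}+(T/s)^{\beta+1/2}(s/S)^{1/4}\bigr]F(y,r).$$

Since $(\beta+1/2)\eta=1/8$, this proves (16).

*Step 4: Iteration.* Let $\mathcal B_k=\mathcal B(tL^{-k})$. Denote by $\underline R_k$ and $\overline R_k$ the infimum and supremum of $R$ on $\mathcal B_k$, and put $\omega_k=\overline R_k-\underline R_k$ and $\delta=L^{-\eta/4}$. Take $(y,r)\in\mathcal B_{k+1}$ and $s=tL^{-k-1}$. The point $(z,t_0)$ lies in $\mathcal B_k$ and does not depend on $(y,r)$. By (16),

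$$\int_{\mathcal B_j\setminus\mathcal B_{j+1}}F\,d\mu\le C\delta^{k-j}F(y,r)\quad(0\le j<k),\qquad J(t)\le C\delta^{k+1}F(y,r).$$

The functions $F_1-\underline R_kF_2$ and $\overline R_kF_2-F_1$ are nonnegative on $\mathcal B_k$, and at least $-\omega_jF_2$ on $\mathcal B_j$ for $j<k$. Form these two combinations of the identities (15) with $S=t$, divide by $F_2(y,r)$ and use (13). We obtain

$$R(y,r)-\underline R_k\ge c\,[R(z,t_0)-\underline R_k]-e_k,\qquad\overline R_k-R(y,r)\ge c\,[\overline R_k-R(z,t_0)]-e_k,$$

where $0<c<1$ and

$$e_k=C\sum_{j<k}\omega_j\delta^{k-j}+C\,\overline R_0\,\delta^{k+1}.$$

Taking the infimum over $(y,r)$ in each inequality and adding gives

$$\omega_{k+1}\le(1-c)\omega_k+2e_k.$$

Suppose that $\omega_j\le\overline R_0(1-c/2)^j$ for all $j\le k$, as is true for $k=0$. If $\delta\le1/4$, then $2e_k\le C\delta\,\overline R_0(1-c/2)^k$. We fix $L=L(d)$ so large that also $C\delta\le c/2$. The bound then holds for $k+1$, and hence for all $k$. In view of (12), the oscillation of $\log R$ on $\mathcal B_k$ is at most $\omega_k/\underline R_0\le C(1-c/2)^k$. This proves the proposition. □

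**4. General asymptotics for small safety loadings.** For a risk process $X$ and $\varepsilon\ge0$, let $X^\varepsilon(t)=X(t)+\varepsilon t$. Quantities related to $X^\varepsilon$ carry the superscript $\varepsilon$. By (3), $a^\varepsilon\ge a$. The following result needs no condition on the tails of the claims or on the relative sizes of the loadings.

THEOREM 3. *For every risk process, every solvency region and all $x,y\in D_+$,*

$$\frac{\varphi^\varepsilon(x,\infty)}{\varphi^\varepsilon(y,\infty)}\to\frac{V(x)}{V(y)}\qquad\text{as }\varepsilon\to0,\ \varepsilon>0.$$

PROOF. Choose $s$ with $|x-y|\le a(s)$. By Theorems 1 and 2, the left-hand side equals $\varphi^\varepsilon(x,t)/\varphi^\varepsilon(y,t)$ up to a factor $\exp O((s/t)^\gamma)$, uniformly in $\varepsilon$. Since $D$ is closed,

$$\varphi(x,t)\le\liminf_{\varepsilon\to0}\varphi^\varepsilon(x,t)\le\limsup_{\varepsilon\to0}\varphi^\varepsilon(x,t)\le P(\tau_x\ge t),$$

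and likewise for $y$. Let $\varepsilon\to0$, and then let $t\to\infty$ through common continuity points of $\varphi(x,\cdot)$ and $\varphi(y,\cdot)$. □

To find the size of $\varphi^\varepsilon(x,\infty)$ itself, we compare scale functions one scale at a time.

4.1. *Comparison of two risk processes.* We first establish regularity away from the boundary.

LEMMA 5. *If $y\in D+a(T)$, $0\le b\le a(s)$, $s\le T/4$ and $r\ge T$, then*

$$\varphi(y+b,r)\le\bigl(1+C(s/T)^{1/8}\bigr)\varphi(y,r).$$

*The same inequality holds for $V$. In particular, $V$ is continuous on $\operatorname{int}D$.*

PROOF. Apply Lemma 4 with $g=1$, $z=y$ and $T'=\sqrt{sT}/2$ in place of $T$. The remainder is at most $C(s/T)^{1/8}\varphi(y,r)$. By Lemma 1(iii), $P(\tau_y\le T')\le CT'/T$.

Put $N=\max_i\sup_{v\le T}X_i(v)/a_i(T)$. By (5) with $x=y-a(T)$ and Lemma 2(i), the integrand in (9) is at most

$$\varphi(y+(1+N)a(T),r/2)\le C(2+N)^\beta\varphi(y,r).$$

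The Cauchy–Schwarz inequality and Lemma 1(ii) give the claim for $\varphi$. Dividing by $\varphi(y,r)$ and letting $r\to\infty$ gives it for $V$. □

Let $X'$ be a second risk process, with corresponding $a'$, $\varphi'$ and $V'$. Given $s,\delta>0$, put $T=s\delta^{-\eta}$. We say that $X'$ is *$\delta$-close to $X$ at scale $s$* if the processes can be coupled so that, with probability at least $1-\delta$, some increasing bijection $f$ of $[0,T]$ satisfies

$$|X'(v)-X(f(v))|\le\delta\,a(s)\qquad\text{for all }v\le T.$$

LEMMA 6. *Let $M\ge1$ and $\delta\le c_M$, and let $X'$ be $\delta$-close to $X$ at scale $s$. If $y,y'\in D+a(s)$ and $|y-y'|\le M(a(s)\wedge a'(s))$, then*

$$\left|\log\frac{\varphi'(y,T)}{\varphi(y,T)}\right|\le C\delta^\gamma,\qquad\left|\log\frac{V'(y)}{V(y)}-\log\frac{V'(y')}{V(y')}\right|\le C_M\delta^\gamma.\tag{17}$$

PROOF. The coupling gives

$$\varphi(y-2\delta a(s),T)-\delta\le\varphi'(y,T)\le\varphi(y+2\delta a(s),T)+\delta.$$

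For $\delta\le1/64$ we have $y-2\delta a(s)\in D+a(s/4)$ and $4\delta a(s)\le a(4\delta s)$. By Lemma 5, both $\varphi(y\pm2\delta a(s),T)$ equal $\varphi(y,T)(1+O(\delta^{1/8}))$. By Lemma 2(i), $\varphi(y,T)\ge q(s/T)^\beta\ge q\delta^{1/8}$. This proves the first inequality. The second follows from the first and from Theorem 2, applied to both processes with $M^2s$ in place of $s$ and $t=T$. □

4.2. *Adding a drift.* For $\varepsilon\ge0$, $\varepsilon\ne0$, put

$$G=\log(V^\varepsilon/V),\qquad\ell(s)=\max_i\frac{\varepsilon_is}{a_i(s)}.$$

By Lemma 1(i), $\ell$ is nondecreasing.

COROLLARY 1. (i) *Let $X$ be the process (2) with zero loading. If $\ell(s)\le c$, then for all $x\in D$ and $n\ge1$,*

$$|G(x)-G(x+a(s))|\le C\sum_{k=1}^n\ell(2^{-k}s)^\gamma+\lambda2^{-n}s.$$

(ii) *Let $X$ be a risk process with $a_i(s)=a_i(1)s^{1/\alpha_i}$ for all $s$, where $1<\alpha_i\le2$. Then $G$ extends continuously from $\operatorname{int}D$ to $D$. If $\ell(s)\le c_M$, $x\in D$ and $a(s)\le w\le Ma(s)$, then*

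$$|G(x)-G(x+w)|\le C_{M,\alpha}\,\ell(s)^\gamma.$$

PROOF. If $\ell(s)\le1$, then $X^\varepsilon$ is $\ell(s)^{1/2}$-close to $X$ at scale $s$. By Lemma 6,

$$|G(x+a(2^{1-k}s))-G(x+a(2^{-k}s))|\le C\ell(2^{-k}s)^\gamma,\qquad k\ge1.\tag{18}$$

In case (i), $a(v)\le v\lambda E\sigma$. Considering the event that no claim arrives in $[0,v]$, we find

$$e^{-\lambda v}V^\varepsilon(x+a(v))\le V^\varepsilon(x)\le V^\varepsilon(x+a(v)),\qquad x\in D,\ \varepsilon\ge0.\tag{19}$$

Sum (18) over $k\le n$ and use (19) with $v=2^{-n}s$.

In case (ii), the bounds (18) decrease geometrically. The continuous functions $x\mapsto G(x+a(2^{-k}s))$ therefore converge uniformly on $D$. By Lemma 5 their limit is $G$ on $\operatorname{int}D$. Summing (18) gives the estimate for $w=a(s)$, and one more application of Lemma 6 gives it in general. □

**5. Sharp asymptotics for the Cramér–Lundberg model.** In this section $X^\varepsilon$ is the process (2), $X=X^0$, and $V$ is the scale function of $X$. Constants may now depend on $\lambda$ and the claim distribution, but not on $D$, $x$ or $t$.

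5.1. *Asymptotics.* Suppose first that the claims have finite variance. The centered Brownian motion $B$ with covariance matrix $\lambda E[\sigma\sigma^\top]$, which may be singular, is a risk process. Let $H$ be its scale function in $D$, and let $\widetilde\varphi^{\,\varepsilon}$ be the survival probability of $B^\varepsilon(t)=B(t)+\varepsilon t$.

THEOREM 4. *Assume that $E\|\sigma\|^{2+\zeta}<\infty$ for some $\zeta>0$. Then $V$ can be normalized so that $V(x)/H(x)\to1$ as $\operatorname{dist}(x,D^c)\to\infty$. There are $C,\gamma>0$, depending only on $\lambda$ and the claim distribution, such that*

$$\left|\frac{\varphi^\varepsilon(x,t)}{\widetilde\varphi^{\,\varepsilon}(x,t)}\cdot\frac{H(x)}{V(x)}-1\right|\le C\Bigl(\|\varepsilon\|+\frac1t\Bigr)^\gamma\tag{20}$$

*for all solvency regions $D$, all $x\in\operatorname{int}D$, and all $\varepsilon\ge0$ and $t>0$ with $\|\varepsilon\|+1/t\le1/C$. If $\varepsilon>0$, the value $t=\infty$ is allowed.*

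For heavier tails, let $A_t=\operatorname{diag}(a_1(t),\dots,a_d(t))$ and assume that

$$A_t^{-1}X(t)\Rightarrow Z(1)\qquad\text{as }t\to\infty,\tag{21}$$

where $Z$ is a risk process whose $i$th coordinate has cumulant exponent $u^{\alpha_i}$, with $1<\alpha_i\le2$. This is the usual domain of attraction condition, and each company may have its own index. It implies that $a_i$ is regularly varying with index $1/\alpha_i$.

Fix $\bar\varepsilon>0$. Let $h$ be the scale function of $Z$ in $D$, and let $\Phi(z)$ be the probability that $z+Z(v)+\bar\varepsilon v$ never leaves $D$. Write $\mathbf 1=(1,\dots,1)$.

THEOREM 5. *Assume (21), and let $A_tD=D$ for all $t$, as is the case for $D_{\rm or}$ and $D_{\rm sim}$. Then $\Phi/h$ extends from $\operatorname{int}D$ to a positive continuous function $\Lambda$ on $D$. If $t\to\infty$ and $\varepsilon=\varepsilon(t)$ satisfies $tA_t^{-1}\varepsilon\to\bar\varepsilon$, then, uniformly in $x\in D$,*

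$$\varphi^\varepsilon(x,\infty)\sim\Lambda(z)\,h(z+\mathbf 1)\,\frac{V(x)}{V(x+a(t))},\qquad z=A_t^{-1}x.\tag{22}$$

*In particular, $\varphi^\varepsilon(x,\infty)\sim\Lambda(0)h(\mathbf 1)V(x)/V(a(t))$ for fixed $x\in D$. The function $t\mapsto V(a(t))$ is regularly varying, with an index that depends only on $Z$ and $D$.*

5.2. *Proofs of Theorems 4 and 5.* We use the following strong approximation [Götze and Zaitsev (2009); see Denisov and Wachtel (2015), Lemma 17]. Let $S$ be a centered random walk whose steps have a moment of order greater than two. There is $\chi>0$ such that, for all large $n$, $S$ can be coupled with a Brownian motion $B$ of the same covariance so that

$$P\Bigl(\max_{k\le n}\|S(k)-B(k)\|>n^{1/2-\chi}\Bigr)\le n^{-\chi}.$$

Apply this to $X$ at integer times, in the subspace spanned by its increments. The oscillations of $X$ and $B$ over unit intervals have moments of order $2+\zeta$. After decreasing $\chi$, we thus obtain for every large $T$ a coupling with

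$$P\Bigl(\sup_{v\le T}\|X(v)-B(v)\|>T^{1/2-\chi}\Bigr)\le T^{-\chi}.\tag{23}$$

PROOF OF THEOREM 4. All constants in this proof are uniform in $0\le\varepsilon\le\mathbf 1$. Let $H^\varepsilon$ be the scale function of $B^\varepsilon$, and put $U^\varepsilon=\log(V^\varepsilon/H^\varepsilon)$ on $\operatorname{int}D$.

*Far from the boundary.* For bounded $u$, $\kappa_i(u)$ is comparable to $u^2$. Hence, for $s\ge1$, the solutions of (3) for $X^\varepsilon$ and for $B^\varepsilon$ are both comparable to $\sqrt s+\varepsilon_is$. Also, $X^\varepsilon-B^\varepsilon=X-B$. By (23), there are $\xi>0$ and $s_1\ge1$ such that $B^\varepsilon$ is $s^{-\xi}$-close to $X^\varepsilon$ at every scale $s\ge s_1$. Increasing $s_1$ if necessary, we get from Lemma 6 that

$$|U^\varepsilon(y)-U^\varepsilon(y')|\le Cs^{-\gamma}\qquad\text{if }y,y'\in D+a^\varepsilon(s),\ |y-y'|\le2a^\varepsilon(s),\ s\ge s_1.$$

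It follows that $U^\varepsilon(x+a^\varepsilon(2^ks))$ converges as $k\to\infty$, to a limit that depends neither on $x\in D$ nor on $s$. We normalize $V^\varepsilon$ so that the limit is zero. Summing over $k$ gives

$$|U^\varepsilon(y)|\le Cs^{-\gamma},\qquad y\in D+a^\varepsilon(s),\ s\ge s_1.\tag{24}$$

For $\varepsilon=0$ this proves the first assertion. For $\varepsilon>0$, the choice $V^\varepsilon=\varphi^\varepsilon(\cdot,\infty)$ and $H^\varepsilon=\widetilde\varphi^{\,\varepsilon}(\cdot,\infty)$ has the required normalization, because both probabilities tend to one along $x+a^\varepsilon(2^ks)$.

*Removing the drift.* Let $\varepsilon\ne0$ be small and $x\in\operatorname{int}D$. Put $s=1/\|\varepsilon\|$ and $y=x+a(s)$. Then $y\in D+a^\varepsilon(cs)$ for a suitable $c$, so $U^\varepsilon(y)$ and $U^0(y)$ are $O(\|\varepsilon\|^\gamma)$ by (24). For both $X$ and $B$ we have $\ell(s)\le C\|\varepsilon\|^{1/2}$.

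Corollary 1(i), with $n=\lceil2\log_2s\rceil$, shows that $\log(V^\varepsilon/V)$ changes by $O(\|\varepsilon\|^\gamma)$ between $x$ and $y$. Corollary 1(ii), at a scale comparable to $s$, shows the same for $\log(H^\varepsilon/H)$. Therefore

$$|U^\varepsilon(x)-U^0(x)|\le C\|\varepsilon\|^\gamma.\tag{25}$$

This proves (20) for $t=\infty$.

*Finite horizons.* For large $t$, define $s$ by $s^{1+\xi\eta}=t$ and put $y=x+a^\varepsilon(s)$. Theorem 2, applied to $X^\varepsilon$ and $B^\varepsilon$, gives

$$\log\frac{\varphi^\varepsilon(x,t)}{\widetilde\varphi^{\,\varepsilon}(x,t)}=U^\varepsilon(x)-U^\varepsilon(y)+\log\frac{\varphi^\varepsilon(y,t)}{\widetilde\varphi^{\,\varepsilon}(y,t)}+O\bigl((s/t)^\gamma\bigr).$$

The second and third terms on the right are $O(s^{-\gamma})$, by (24) and by the first inequality in (17) with $\delta=s^{-\xi}$. Together with (25), this proves (20). □

PROOF OF THEOREM 5. Constants may also depend on $\bar\varepsilon$. Corollary 1(ii), applied to $Z$ and the loading $\bar\varepsilon$, gives the function $\Lambda$. Fix a small $r>0$, and put $y=x+a(rt)$ and $w=A_t^{-1}a(rt)$. Then $w_i\to r^{1/\alpha_i}$ as $t\to\infty$. All the estimates below are uniform in $x\in D$.

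Since $\alpha_i>1$, Potter's bounds give $\xi>0$ with $\ell(s)\le C(s/t)^\xi$ for $1\le s\le t$ and $t$ large. By monotonicity, $\ell(s)\le Ct^{-\xi}$ for $s\le1$. We use Corollary 1(i) with $s=rt$ and $n=\lceil2\log_2t\rceil$, and Corollary 1(ii) for $Z$ with $s=r/2$. They yield

$$\log\frac{\varphi^\varepsilon(x,\infty)}{V(x)}=\log\frac{\varphi^\varepsilon(y,\infty)}{V(y)}+O(r^\gamma)+o(1),\qquad\log\Lambda(z)=\log\frac{\Phi(z+w)}{h(z+w)}+O(r^\gamma).\tag{26}$$

The rescaled process $A_t^{-1}X(t\,\cdot)$ is a risk process, with scale function $V(A_t\,\cdot)$ in $D$. For Lévy processes, convergence at time one implies convergence in the Skorokhod topology [Kallenberg (2002), Theorem 15.17]. So for any fixed $\delta$, the rescaled process is $\delta$-close to $Z$ at scale $r/2$ when $t$ is large. By Lemma 6,

$$\frac{V(y)}{V(x+a(t))}\sim\frac{h(z+w)}{h(z+\mathbf 1)}.\tag{27}$$

We next show that

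$$\varphi^\varepsilon(y,\infty)\sim\Phi(z+w).\tag{28}$$

The processes $Y_t(v)=A_t^{-1}X^\varepsilon(tv)$ converge to $Y(v)=Z(v)+\bar\varepsilon v$. By Lemma 6, their survival probabilities from $z+w$ up to the time $T=r\delta^{-\eta}/2$ agree within a factor $\exp O(\delta^\gamma)$ for large $t$. The probability of ruin after $T$ is at most the probability that a coordinate of $Y_t$, respectively $Y$, is negative at some time after $T$.

For a one-dimensional risk process with mean $m>0$, the overall infimum $I$ satisfies $E[e^{uI}]=mu/\kappa(u)$ [Bertoin (1996), Chapter VII]. For the $i$th coordinate of $Y_t$ this transform converges to $\bar\varepsilon_iu/(\bar\varepsilon_iu+u^{\alpha_i})$, so the infima are tight. Since $Y(T)/T\to\bar\varepsilon>0$, the probability of ruin after $T$ tends to zero when first $t\to\infty$ and then $\delta\to0$. Finally, by (4),

$$\Phi(z+w)\ge\prod_iP\Bigl(\inf_{v\ge0}Y_i(v)\ge-w_i\Bigr),$$

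which is bounded away from zero for fixed $r$. This proves (28). Combining (26)–(28) and letting $t\to\infty$ and then $r\to0$ gives (22).

Since $D$ is closed and $A_tD=D$, it contains $0$ and is invariant under the maps $S_u=\operatorname{diag}(u^{1/\alpha_i})=\lim_tA_t^{-1}A_{ut}$. The argument for (27) and the continuity of $h$ give

$$\frac{V(x+a(t))}{V(a(t))}\to1\quad\text{for fixed }x,\qquad\frac{V(a(ut))}{V(a(t))}\to\frac{h(S_u\mathbf 1)}{h(\mathbf 1)}.$$

By (21), $Z(u\,\cdot)$ has the law of $S_uZ$, so $h(S_u\,\cdot)$ is a scale function of $Z$. By uniqueness it equals $k(u)h$. The function $k$ is multiplicative and monotone, and hence a power. This proves the remaining assertions. □

**6. Examples.** We apply Theorem 4 to two companies, assuming that $E\|\sigma\|^{2+\zeta}<\infty$.

6.1. *Claims that are not proportional.* Write $\sigma=(\sigma^{(1)},\sigma^{(2)})$, and suppose that

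$$\rho=\frac{E[\sigma^{(1)}\sigma^{(2)}]}{\sqrt{E[(\sigma^{(1)})^2]\,E[(\sigma^{(2)})^2]}}<1.$$

Let $L$ be a linear map that turns $B$ into a standard Brownian motion. It sends $D_{\rm or}$ and $D_{\rm sim}$ to wedges of angle $\pi/\nu$, where

$$\nu_{\rm or}=\frac{\pi}{\arccos(-\rho)}\in(1,2],\qquad\nu_{\rm sim}=\frac{\pi}{2\pi-\arccos(-\rho)}\in[2/3,1).$$

Let $(r,\vartheta)$ and $(r',\vartheta')$ be the polar coordinates of $Lx$ and $L\varepsilon$, with angles measured from one side of the wedge.

In the time $t/(1+t)$, the process $(x+B^\varepsilon(t))/(1+t)$ is a Brownian bridge from $x$ to $\varepsilon$. Since $D$ is a cone, $\widetilde\varphi^{\,\varepsilon}(x,\infty)$ is the ratio of the killed and the free heat kernels at time one. The classical expansion of the heat kernel of a wedge [see Bañuelos and Smits (1997)] gives, for $\varepsilon>0$,

$$\widetilde\varphi^{\,\varepsilon}(x,\infty)=4\nu\,e^{-Lx\cdot L\varepsilon}\sum_{n\ge1}I_{n\nu}(rr')\sin(n\nu\vartheta)\sin(n\nu\vartheta'),\tag{29}$$

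where $I_\nu$ is the modified Bessel function. As $rr'\to0$ the first term dominates, uniformly in the angles. By Theorem 3, we may take $H(x)=r^\nu\sin(\nu\vartheta)$.

Theorem 4 says that $1-\psi_{\rm or}(x)$ and $1-\psi_{\rm sim}(x)$ are given by (29) multiplied by $V(x)/H(x)$, with relative error $O(\|\varepsilon\|^\gamma)$ for all initial capitals in $\operatorname{int}D$. For fixed $x$ and either type of ruin, this becomes

$$1-\psi(x)\sim\frac{2^{2-\nu}}{\Gamma(\nu)}\,V(x)\,H(\varepsilon),\qquad\varepsilon\to0,\ \varepsilon>0.\tag{30}$$

By (19), the relation (30) extends to $x\in\partial D$. With a common relative loading, $\varepsilon=\theta\lambda E\sigma$, the survival probability is thus asymptotic to a constant times $\theta^\nu$. At $x=0$ this is the two-dimensional counterpart of the classical identity $1-\psi(0)=\theta/(1+\theta)$.

6.2. *Proportional claims.* After rescaling the coordinates, the model of Avram, Palmowski and Pistorius (2008) has $\sigma^{(1)}=\sigma^{(2)}$. With zero loadings the two coordinates of $X$ coincide. Survival in $D_{\rm or}$ is then one-dimensional survival from $u=\min(x_1,x_2)$, and survival in $D_{\rm sim}$ is one-dimensional survival from $u=\max(x_1,x_2)$. Hence $H(x)=u$ and $V(x)=W(u)$, where $W$ is the classical scale function, normalized by

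$$\int_0^\infty e^{-\theta u}W(u)\,du=\frac{\lambda E[(\sigma^{(1)})^2]}{2\kappa_1(\theta)}.$$

The Brownian probabilities $\widetilde\varphi^{\,\varepsilon}(x,\infty)$ are given in closed form in Section 6.2 of that paper. By Theorem 4, multiplying them by $W(u)/u$ gives the survival probabilities of the compound Poisson model with relative error $O(\|\varepsilon\|^\gamma)$, uniformly over all capitals with $u>0$. For exponential claims of mean $1/\mu$, this factor is $1+1/(\mu u)$.
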